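\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\sgn{\operatorname{sgn}}
\def\Pf{\operatorname{Pf}}
\def\inv{\operatorname{inv}}
\def\wt{\operatorname{wt}}
\def\one{\mathbf 1}
\def\la{\lambda}
\def\si{\sigma}
\def\ga{\gamma}
\def\F{\mathcal F}

\begin{document}

\title[The Pfaffians of Albouy and Moeckel]
{Positive coefficients for the Pfaffians\\ of Albouy and Moeckel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The inverse problem for collinear central configurations of $n$ bodies
is governed by Pfaffians in the mutual distances. Albouy and Moeckel
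noticed for $n\le6$ that the numerators of these Pfaffians have no
negative coefficients, and Ferrario extended the verification for the
principal one to $n\le10$. We prove this for all~$n$ and all force
laws $r^{-s}$ with $s$ a positive integer. The proof rests on a minor
summation formula and on a lattice path model.
We also determine which monomials occur in the principal numerator,
and we prove for all even~$n$ a second coefficient positivity that
Ferrario had verified for $n\le14$.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}

{\it Central configurations} are the arrangements of $n$ bodies which,
when released from rest, collapse without changing their shape.
Moulton~\cite{Moulton} proved that, for given positive masses, each
ordering of the bodies on a line yields exactly one of them, up to
similarity. In the {\it inverse problem} one prescribes the positions
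and looks for the masses.

Let $x_1<x_2<\dots<x_n$ be the positions. We write
$r_{ij}=r_{ji}=x_j-x_i$ for $i<j$, and we call $g_i=x_{i+1}-x_i$ the
$i$-th {\it gap}. Fix a positive integer~$s$, and let $Q$ be the
skew-symmetric $n\times n$ matrix with $Q_{i,j}=r_{ij}^{-s}$ for $i<j$.
Newton's law is the case $s=2$. The configuration is central for the
masses $\mathbf m=(m_1,\dots,m_n)^t$ of total mass~$1$ if
\begin{equation}\label{eq:cc}
Q\mathbf m+\la(x-c\one)=0,\qquad \one^t\mathbf m=1,
\end{equation}
for some numbers $\la$ and~$c$. Here $x=(x_1,\dots,x_n)^t$ and
$\one=(1,\dots,1)^t$.

A solution $\mathbf m$ of~\eqref{eq:cc} lies in the kernel of
$Q+\la(x-c\one)\one^t$, which is a skew-symmetric matrix plus a
matrix of rank at most~1. Chern et al.~\cite{Chern} showed that the
determinant of such a matrix splits into two Pfaffian factors (see
Proposition~\ref{prop:rank1} below). With
$\Delta=\prod_{i<j}r_{ij}$, the factors that matter here have the
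numerators
\begin{align*}
P_n&=\Delta^s\Pf(Q)&&\text{for even $n$},\\
K_n&=\Delta^s\sum_{1\le i<j\le n}(-1)^{i+j-1}r_{ij}\Pf(Q(i,j))
&&\text{for even $n$},\\
L_n&=\Delta^s\sum_{i=1}^n(-1)^{i-1}\Pf(Q(i))&&\text{for odd $n$}.
\end{align*}
In $Q(i)$ and $Q(i,j)$, the rows and columns with the indicated indices
are deleted. All three expressions are polynomials in
$g_1,\dots,g_{n-1}$ with integer coefficients.

Buchanan~\cite{Buchanan} claimed in 1909 that, for $s=2$, the Pfaffian
$\Pf(Q)$ never vanishes. Albouy and Moeckel~\cite{AM} found his argument
to be faulty, and the claim became known as the {\it Albouy--Moeckel
conjecture}. In solving the inverse problem for $n\le6$, they made a
much stronger observation: the numerators that they had to examine have
{\it no negative coefficients at all}, although one of them has
15158~terms. Xie~\cite{Xie} later treated $n=6$ without a computer, and
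Ferrario~\cite{Fer20} followed the observation as far as computation
allowed.

\begin{theorem}[\cite{AM,Fer20}]\label{thm:old1}
For $s=2$ and even $n\le10$, the polynomial $P_n$ has non-negative
coefficients.
\end{theorem}

In 2026, Ferrario~\cite{Fer26} found a second phenomenon of this kind,
which covers all log-convex decreasing force laws. Let $V$ be the
skew-symmetric matrix with
\begin{equation}\label{eq:V}
V_{i,j}=\prod_{k=1}^{i}\prod_{l=j}^{n}(1+u_{kl})
\qquad\text{for }1\le i<j\le n,
\end{equation}
and let $p_n(u)$ be $\Pf(V)$ with $u_{1,n-1}$ and all $u_{kn}$ set to
zero.

\begin{theorem}[\cite{Fer26}]\label{thm:old2}
For even $n\le14$, the polynomial $p_n(u)-1$ has non-negative
coefficients.
\end{theorem}

Most recently, a preprint of Johnson~\cite{Johnson} has treated
Pfaffian positivity for convex kernels and optimal bounds in terms of
matchings. We could not consult its full text. We therefore regard the
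Albouy--Moeckel conjecture itself as known, and we claim no priority for
any inequality obtained by evaluating our polynomials at positive
arguments.

\medskip
Our subject is the sign of the coefficients, which is not decided by the
sign of the values, as $g_1^2-g_1g_2+g_2^2$ shows. The first main result
proves the observation of Albouy and Moeckel for any number of bodies.

\begin{theorem}\label{thm:main1}
Let $n$ and $s$ be positive integers. Then $P_n$ and $K_n$ (for
even~$n$) and $L_n$ (for odd~$n$) are non-zero polynomials in
$g_1,\dots,g_{n-1}$ with non-negative coefficients.
\end{theorem}

Let us outline the proof. For a perfect matching $\mu$
of $[n]:=\{1,\dots,n\}$, put
$$
M_\mu=\prod_{i<j,\ \{i,j\}\notin\mu}r_{ij}^s,
\qquad\text{so that}\qquad
P_n=\sum_\mu\sgn\mu\cdot M_\mu.
$$
Here $\sgn\mu$ is $-1$ to the number of crossings of~$\mu$. It is
tempting to dominate each negative term by a positive term with fewer
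crossings. This cannot be done injectively for $n=6$, where six
matchings have one crossing and only five have none. A better grouping
is supplied by the minor summation formula of Chern et al.\
\cite[Theorem~4]{Chern}. It writes $\Pf(Q)$ as a sum of minors of the
upper triangular part of~$Q$, one for each set of left endpoints.
These minors turn out to be positive individually.

Such positivity suggests non-intersecting paths. However, a path model
with rational weights says nothing about $P_n$ unless the denominator
of {\it each} family of paths divides~$\Delta^s$. We therefore build a
lattice in which each linear factor of $\Delta^s$ belongs to one lattice
point, and enters the denominator only if that point is used.
Non-intersection then removes the signs and bounds the denominators at
the same time.

This gives more than Theorem~\ref{thm:main1} asks for. A product
$\prod_{i<j}r_{ij}^{e_{ij}}$, with non-negative integers
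$e_{ij}=e_{ji}$, will be called {\it balanced} if
$\sum_{j\ne i}e_{ij}=s(n-2)$ for every~$i$. Each $M_\mu$ is balanced.
Since $r_{ij}=g_i+\dots+g_{j-1}$, a balanced product has non-negative
coefficients.

\begin{theorem}\label{thm:main2}
Let $n$ be even, and let $\mu$ be any perfect matching of\/ $[n]$. Then
$P_n-M_\mu$ is a (possibly empty) sum of balanced products. In
particular, each coefficient of $P_n$ is at least the corresponding
coefficient of~$M_\mu$.
\end{theorem}

Our last main result is behind Theorem~\ref{thm:old2}. For an interval
$I\subseteq[n]$, let $S_I$ be the skew-symmetric matrix whose
$(i,j)$-entry, for $i<j$, is~$1$ if $i,j\in I$ and $0$ otherwise. Thus
$S_{[n]}$ is the matrix in Okada's minor summation formula~\cite{Okada}.

\begin{theorem}\label{thm:main3}
Let $W=\sum_Iw_IS_I$, the sum being over the intervals $I\subseteq[n]$
with $|I|\ge2$. Let $a_i=\alpha_i+\dots+\alpha_n$ and
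$b_i=\beta_1+\dots+\beta_i$. Then $\Pf(W)$ (for even~$n$) and
$\det(W+ab^t)$ (for all~$n$) have non-negative coefficients as
polynomials in the $w_I$, $\alpha_p$ and~$\beta_p$.
\end{theorem}

\begin{remark}
Among our results, Theorem~\ref{thm:main3} is closest in subject
to~\cite{Johnson}, since every convex decreasing force law gives a
matrix of the form~$W$. It does not imply Theorem~\ref{thm:main1}
termwise: for $W=Q$, a product of $w_I$'s may have poles of order larger
than~$s$.
\end{remark}

\begin{remark}
For $s=1$, the polynomial $P_n$ is the Moore--Read wave function. In
that case the positivity of its coefficients follows from its known
expression as a symmetrised product of two squared Vandermonde
determinants, cf.~\cite{CGT}.
\end{remark}

The plan of the article is as follows. Section~\ref{sec:tools} collects
the formulae from~\cite{Chern} that we use. Section~\ref{sec:paths}
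introduces the lattice and derives a subtraction-free formula for~$P_n$.
Theorems~\ref{thm:main1} and~\ref{thm:main2} are proved in
Section~\ref{sec:main}, and Theorem~\ref{thm:main3} in
Section~\ref{sec:int}. Section~\ref{sec:appl} contains three
applications: we list the monomials of~$P_n$, we extend
Theorem~\ref{thm:old2} to all even~$n$, and we return to the
system~\eqref{eq:cc}.

\section{Rank-1 perturbations and sums of minors}\label{sec:tools}

For a skew-symmetric matrix $Y$ of even size~$n$, we have
$$
\Pf(Y)=\sum_\mu\sgn\mu\prod_{i<j,\ \{i,j\}\in\mu}Y_{i,j},
$$
see~\cite[Sec.~2]{Stem}. The empty matrix has Pfaffian~$1$. For vectors
$a$ and $b$ of length~$n$, define
\begin{align*}
\kappa_Y(a,b)&=\sum_{1\le i<j\le n}(-1)^{i+j-1}(a_ib_j-a_jb_i)\Pf(Y(i,j))
&&\text{for even $n$},\\
\ell_Y(a)&=\sum_{i=1}^n(-1)^{i-1}a_i\Pf(Y(i))&&\text{for odd $n$}.
\end{align*}
Thus $K_n=\Delta^s\kappa_Q(\one,x)$ and $L_n=\Delta^s\ell_Q(\one)$.

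\begin{proposition}[{\cite[Propositions~8 and~9]{Chern}}]\label{prop:rank1}
For a skew-symmetric matrix $Y$ of size~$n$, we have
$$
\det(Y+ab^t)=\begin{cases}
\Pf(Y)\bigl(\Pf(Y)+\kappa_Y(a,b)\bigr),&\text{if $n$ is even},\\
\ell_Y(a)\,\ell_Y(b),&\text{if $n$ is odd}.
\end{cases}
$$
\end{proposition}

These factors are bordered Pfaffians. Let $\hat Y$ denote a
skew-symmetric extension of~$Y$. Laplace expansion along the new rows
and columns gives the following.
\begin{enumerate}
\item[(B1)] Let $n$ be odd. If we add an index $0$ with
$\hat Y_{0,i}=a_i$, or an index $n+1$ with $\hat Y_{i,n+1}=a_i$, then
$\Pf(\hat Y)=\ell_Y(a)$.
\item[(B2)] Let $n$ be even. If we add indices $0$ and $n+1$ with
$\hat Y_{0,i}=a_i$, $\hat Y_{i,n+1}=b_i$ and $\hat Y_{0,n+1}=0$, then
$\Pf(\hat Y)=\kappa_Y(a,b)$. The same holds if we add indices $-1$
and~$0$ with $\hat Y_{0,i}=a_i$, $\hat Y_{-1,i}=b_i$ and
$\hat Y_{-1,0}=0$.
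\end{enumerate}

We need the minor summation formula of~\cite{Chern} in the case where
both rectangular matrices are the identity. We write $X_{I,J}$ for the
submatrix of $X$ with rows $I$ and columns~$J$.

\begin{proposition}[{\cite[Theorem~4 and Lemma~14]{Chern}}]\label{prop:minors}
Let $X$ be a strictly upper triangular matrix of size $n=2m$. Then
\begin{equation}\label{eq:minors}
\Pf(X-X^t)=\sum_{I\subseteq[n],\ |I|=m}
(-1)^{\binom m2+\inv(I)}\det X_{I,[n]\setminus I},
\end{equation}
where $\inv(I)$ is the number of pairs $i>j$ with $i\in I$ and
$j\notin I$.
\end{proposition}

The {\it left endpoints} of a matching are the smaller elements of its
pairs, and the others are its {\it right endpoints}. Compare monomials
in~\eqref{eq:minors} for generic~$X$. One sees that the summand for $I$
is the part of the Pfaffian coming from the matchings whose set of left
endpoints is~$I$. In particular, if a permutation in the expansion of
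this minor corresponds to the matching~$\mu$, then its sign times
$(-1)^{\binom m2+\inv(I)}$ equals $\sgn\mu$.

\section{A lattice path model}\label{sec:paths}

Consider the set of lattice points
$$
\Lambda=\{(p,j):2\le j\le n,\ 0\le p\le s(j-2)\}.
$$
We call $j$ the {\it row} of $(p,j)$. The last point $C_j=(s(j-2),j)$ of
a row is a {\it corner}, and all other points are {\it inner} points. To
$v=(p,j)$ we attach the indices
$$
h=h(v)=\Big\lfloor\frac ps\Big\rfloor+1,\qquad
t=t(v)=\Big\lfloor\frac{p+j-2}{s+1}\Big\rfloor+2.
$$
For a corner we have $t=j$. For an inner point we have
$p/s<(p+j-2)/(s+1)<j-2$, and hence $h<t<j$.

Our paths stay in $\Lambda$ and consist of east steps
$(p,j)\to(p+1,j)$ and north steps $(p,j)\to(p,j+1)$. A single point
counts as a path. A step leaving an inner point has the weight
\begin{equation}\label{eq:weights}
\frac{r_{tj}}{r_{hj}}\quad\text{(east)},\qquad\qquad
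\frac{r_{ht}}{r_{hj}}\quad\text{(north)}.
\end{equation}
A corner can only be left by a north step, and this step has weight~$1$.
The weight $\wt(\pi)$ of a path $\pi$ is the product of the weights of
its steps.

The rule~\eqref{eq:weights} is the affine interpolation step familiar
from de Boor's algorithm for B-splines~\cite{deBoor}. Networks with
sources and sinks interlaced along a staircase are familiar from
Postnikov's work~\cite{Post}.

The {\it degree at $u$} of a Laurent monomial in the symbols $r_{ij}$ is
the sum of the exponents of those $r_{ij}$ with $u\in\{i,j\}$.

\begin{lemma}\label{lem:path}
Let $1\le i<k\le n$. Then
\begin{equation}\label{eq:path}
\frac1{r_{ik}^{s}}=\sum_{\pi:\,C_{i+1}\to C_k}\frac{\wt(\pi)}{r_{k-1,k}^{s}}.
\end{equation}
Each summand has degree $-s$ at $i$ and at~$k$, and degree $0$ at all
other indices.
\end{lemma}

\begin{proof}
For $v=(p,j)\in\Lambda$, define a rational function of $y$ by
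$$
B_v(y)=\frac{\prod_{u=1}^{j-1}(y-x_u)\,
\prod_{e=0}^{p-1}\bigl(y-x_{\lfloor e/s\rfloor+1}\bigr)}
{\prod_{e=0}^{p+j+s-2}\bigl(y-x_{\lfloor e/(s+1)\rfloor+1}\bigr)}.
$$
Since $p+j+s-2\le(s+1)(j-1)-1$, the denominator involves only
$x_1,\dots,x_{j-1}$. At the corner $C_j$, the denominator is
$\prod_{u<j}(y-x_u)^{s+1}$, and we get
\begin{equation}\label{eq:corner}
B_{C_j}(y)=(y-x_{j-1})^{-s}.
\end{equation}
Let $E$ and $N$ be the east and north neighbours of~$v$. Whenever they
belong to~$\Lambda$, the definition gives
\begin{equation}\label{eq:ratio}
B_E(y)=\frac{y-x_h}{y-x_t}\,B_v(y),\qquad
B_N(y)=\frac{y-x_j}{y-x_t}\,B_v(y).
\end{equation}

Put $b(v)=B_v(x_k)$ for the points $v$ in rows $j\le k$. There are three
cases for $v\ne C_k$.
\begin{itemize}
\item If $v$ is an inner point and $j<k$, then~\eqref{eq:ratio} and the
identity $r_{tj}(y-x_h)+r_{ht}(y-x_j)=r_{hj}(y-x_t)$ give
$$
b(v)=\frac{r_{tj}}{r_{hj}}\,b(E)+\frac{r_{ht}}{r_{hj}}\,b(N).
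$$
\item If $v$ is a corner and $j<k$, then $t=j$, and so $b(v)=b(N)$.
\item If $v$ is an inner point and $j=k$, then the first equation
in~\eqref{eq:ratio} gives $b(v)=(r_{tk}/r_{hk})\,b(E)$.
\end{itemize}
These are the recurrences for the total weight of the paths from $v$
to~$C_k$. Hence $b(v)$ equals this total weight times~$b(C_k)$.
By~\eqref{eq:corner}, the case $v=C_{i+1}$ is~\eqref{eq:path}.

Let $\nu_u(v)$ be the exponent of $y-x_u$ in $B_v(y)$. A comparison
of~\eqref{eq:weights} and~\eqref{eq:ratio} shows that the weight of any
step $v\to v'$ has degree $\nu_u(v)-\nu_u(v')$ at~$u$. Therefore
$\wt(\pi)$ has degree $\nu_u(C_{i+1})-\nu_u(C_k)$ at~$u$, and the last
assertion follows from~\eqref{eq:corner}.
\end{proof}

\begin{lemma}\label{lem:cross}
If $i<i'<k<k'$, then every path from $C_{i+1}$ to $C_k$ meets every path
from $C_{i'+1}$ to~$C_{k'}$.
\end{lemma}

\begin{proof}
Regard $p+j$ as the time of the point $(p,j)$. Each step takes one unit
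of time. Both paths are present from the time of $C_{i'+1}$ to the time
of~$C_k$. Among the points of $\Lambda$ that have the same time as a
given corner, the corner lies in the lowest row. So the row of the first
path minus the row of the second is non-negative at the beginning of
this period and non-positive at its end. The difference changes by at
most~$1$ per step. Hence it vanishes at some time, and at that time the
paths meet.
\end{proof}

Let $n$ be even. A {\it family} $\F$ consists of a perfect matching of
$[n]$ and, for each of its pairs $i<k$, a path from $C_{i+1}$ to~$C_k$,
such that no two paths have a point in common. For an inner point
$v=(p,j)$, let
$$
\omega_\F(v)=\begin{cases}
r_{tj},&\text{if a path of $\F$ leaves $v$ by an east step},\\
r_{ht},&\text{if a path of $\F$ leaves $v$ by a north step},\\
r_{hj},&\text{if no path of $\F$ visits $v$}.
\end{cases}
$$
If $I$ is the set of left endpoints of the matching, then we put
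\begin{equation}\label{eq:Omega}
\Omega(\F)=\prod_{v\text{ inner}}\omega_\F(v)
\prod_{j\in I,\ j\ge2}r_{j-1,j}^s.
\end{equation}

\begin{proposition}\label{prop:formula}
Each $\Omega(\F)$ is a balanced product. For every $I\subseteq[n]$ with
$|I|=n/2$, we have
\begin{equation}\label{eq:formula}
\sum_\mu\sgn\mu\cdot M_\mu=\sum_\F\Omega(\F),
\end{equation}
where the sums are over the matchings, respectively the families, whose
set of left endpoints is~$I$. In particular,
$P_n=\sum_\F\Omega(\F)$, the sum now being over all families.
\end{proposition}

\begin{proof}
We may assume that $1\in I$ and $n\notin I$, since otherwise both sums
are empty. Let $X$ be the strictly upper triangular part of~$Q$. The
left-hand side of~\eqref{eq:formula} is $\Delta^s$ times the summand for
$I$ in~\eqref{eq:minors}.

For $i<n$ and $k>1$, the product $r_{k-1,k}^sX_{i,k}$ is the total
weight of the paths from $C_{i+1}$ to~$C_k$. For $i<k$ this is
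Lemma~\ref{lem:path}, and for $i\ge k$ both quantities are zero. By the
Lindstr\"om--Gessel--Viennot theorem \cite{Lind,GV}, a determinant of
such total weights is the sum of the weights of all systems of disjoint
paths, each taken with the sign of the permutation that it realises.
Together with the observation after Proposition~\ref{prop:minors}, this
shows that the left-hand side of~\eqref{eq:formula} equals
\begin{equation}\label{eq:LGV}
\sum_\F\sgn\mu(\F)\cdot\Delta^s
\prod_{\pi\in\F}\wt(\pi)\prod_{k\notin I}r_{k-1,k}^{-s},
\end{equation}
where $\mu(\F)$ is the matching of~$\F$. By Lemma~\ref{lem:cross} this
matching has no crossings, so its sign is~$+1$.

For $1\le h\le j-2$, row $j$ contains exactly $s$ inner points $v$ with
$h(v)=h$. Therefore
$$
\Delta^s=\prod_{v=(p,j)\text{ inner}}r_{h(v),j}\ \prod_{j=2}^nr_{j-1,j}^s.
$$
The paths are disjoint and end at corners. Hence exactly one step leaves
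each visited inner point, and the denominator of that step cancels the
factor which the point contributes to~$\Delta^s$. So the summand
in~\eqref{eq:LGV} is $\Omega(\F)$.

Finally, $\Delta^s$ has degree $s(n-1)$ at every index. By
Lemma~\ref{lem:path}, the other factors in~\eqref{eq:LGV} lower each
degree by~$s$. Thus $\Omega(\F)$ is balanced.
\end{proof}

For example, let $n=4$ and $s=2$. There is one family with the matching
$\{1,2\},\{3,4\}$, and there are two with the matching $\{1,4\},\{2,3\}$.
They give
$$
P_4=r_{13}^2r_{14}^2r_{23}^2r_{24}^2
+r_{12}^3r_{34}^3r_{13}r_{24}+r_{12}^3r_{34}^3r_{14}r_{23}.
$$

\section{Proofs of Theorems~\ref{thm:main1} and~\ref{thm:main2}}
\label{sec:main}

Balanced products behave well under M\"obius transformations. This lets
us move information from the first two bodies to any two neighbours.

\begin{lemma}\label{lem:rot}
Let $n$ be even and $1\le k<n$. Then
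\begin{equation}\label{eq:rot}
\sum_{\mu:\ \{k,k+1\}\notin\mu}\sgn\mu\cdot M_\mu
\end{equation}
is a sum of balanced products.
\end{lemma}

\begin{proof}
A matching avoids $\{1,2\}$ if and only if $2$ is a left endpoint. So
the case $k=1$ follows by summing~\eqref{eq:formula} over all $I$ that
contain~$2$.

For $k>1$, choose $z$ with $x_{k-1}<z<x_k$, and put $x'_u=1/(z-x_u)$.
Then
$$
x'_k<\dots<x'_n<x'_1<\dots<x'_{k-1},\qquad
|x'_u-x'_v|=\frac{r_{uv}}{|z-x_u|\,|z-x_v|}.
$$
Apply the case $k=1$ to the new configuration, whose first two points
have the labels $k$ and $k+1$. A cyclic shift of the labels does not
change the crossing number of a matching. We obtain an identity
expressing~\eqref{eq:rot} as a sum of balanced products, with
$|x'_u-x'_v|$ in place of $r_{uv}$ on both sides. The list of products
does not depend on $x$ or~$z$.

All terms on both sides are balanced. Passing back to the $r_{uv}$
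therefore multiplies each of them by the same factor
$\prod_u|z-x_u|^{s(n-2)}$. So the identity holds in the $r_{uv}$ for all
$x_1<\dots<x_n$, and hence as an identity of polynomials.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
We first treat matchings $\mu$ without crossings, by induction on~$n$.
For $n=2$ we have $P_2=M_\mu=1$. For $n>2$, the matching $\mu$ contains
a pair $\{k,k+1\}$. Let $\mu'$ be $\mu$ without this pair, and let $P'$
and $M'_{\mu'}$ be the polynomials for the remaining $n-2$ points. Put
$$
G=\prod_{u\ne k,k+1}(r_{uk}\,r_{u,k+1})^s.
$$
The pair $\{k,k+1\}$ crosses no other pair. Hence the matchings that
contain it contribute $GP'$ to~$P_n$. Moreover $M_\mu=GM'_{\mu'}$, so
that
$$
P_n-M_\mu=(P_n-GP')+G\,(P'-M'_{\mu'}).
$$
The first bracket is~\eqref{eq:rot}. The second is a sum of balanced
products for $n-2$ points, by induction. Multiplication by $G$ turns
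them into balanced products for $n$ points.

Now let $\mu$ contain $\{i,k\}$ and $\{j,l\}$ with $i<j<k<l$. Replace
these pairs by $\{i,j\}$ and $\{k,l\}$, and call the result~$\tilde\mu$.
With $H$ the product of the common factors, we have
$$
M_{\tilde\mu}-M_\mu=H\bigl((r_{ik}r_{jl})^s-(r_{ij}r_{kl})^s\bigr).
$$
Since $r_{ik}r_{jl}=r_{ij}r_{kl}+r_{il}r_{jk}$, the binomial theorem
writes this as a sum of balanced products. The replacement decreases the
sum of the differences of paired indices. After finitely many such steps
we therefore arrive at a matching without crossings, and the theorem
follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
The assertion for $P_n$ is contained in Theorem~\ref{thm:main2}. For the
other two polynomials we add distant bodies. Put $\xi_i=x_i-x_1$.

Let $n$ be odd. Add a point $x_0=x_1-T$, so that $T$ is a new gap.
By~(B1), we have
$$
P_{n+1}=\Delta^s\prod_{i=1}^n(T+\xi_i)^s\cdot\ell_Q(a),
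\qquad a_i=(T+\xi_i)^{-s}.
$$
As $T\to\infty$, this is $T^{s(n-1)}\bigl(L_n+O(1/T)\bigr)$. Hence $L_n$
is the coefficient of $T^{s(n-1)}$ in $P_{n+1}$, and so it has
non-negative coefficients. Each $M_\mu$ for the $n+1$ points has degree
exactly $s(n-1)$ in~$T$. Theorem~\ref{thm:main2} therefore shows that
$L_n\ne0$.

Let $n$ be even. Add two points $x_0=x_1-T$ and $x_{-1}=x_1-2T$, so that
both new gaps equal~$T$. Let $\Phi$ be the part of $P_{n+2}$ coming from
the matchings that do not pair the two new points. By
Lemma~\ref{lem:rot}, $\Phi$ is a polynomial in $T,g_1,\dots,g_{n-1}$
with non-negative coefficients. By~(B2), we have
$$
\Phi=\Delta^s\,T^s\prod_{i=1}^n(T+\xi_i)^s(2T+\xi_i)^s\cdot\kappa_Q(a,b),
$$
where $a_i=(T+\xi_i)^{-s}$ and $b_i=(2T+\xi_i)^{-s}$. As $T\to\infty$,
$$
a_ib_j-a_jb_i=(2T^2)^{-s}\Bigl(\frac s{2T}\,r_{ij}+O(T^{-2})\Bigr)
\qquad\text{for }i<j.
$$
It follows that
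$$
\Phi=\frac s2\,T^{s-1}(2T^2)^{s(n-1)}\bigl(K_n+O(1/T)\bigr).
$$
So $K_n$ is a positive multiple of the coefficient of a power of $T$
in~$\Phi$, and it has non-negative coefficients.

Finally, let $g_1\to\infty$ with the other gaps fixed and positive. Then
$$
\kappa_Q(\one,x)=g_1\,\ell_{Q(1)}(\one)+O(1),
$$
and $\ell_{Q(1)}(\one)>0$ by the odd case. Hence $K_n\ne0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main3}}\label{sec:int}

We work in the exterior algebra generated by $e_1,\dots,e_n$. For
$I\subseteq[n]$, put $\si_I=\sum e_i\wedge e_j$, the sum being over
$i<j$ in~$I$. Thus $\si_I=0$ if $|I|\le1$. For $n=2m$, we have
\begin{equation}\label{eq:ext}
\frac1{m!}\Bigl(\sum_Iw_I\si_I\Bigr)^m=\Pf(W)\,e_1\wedge\dots\wedge e_n.
\end{equation}

\begin{lemma}\label{lem:mixed}
Let $n=2m$, and let $I_1,\dots,I_m$ be intervals in $[n]$, not
necessarily distinct. Then $\si_{I_1}\wedge\dots\wedge\si_{I_m}$ is a
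non-negative multiple of $e_1\wedge\dots\wedge e_n$.
\end{lemma}

\begin{proof}
We use induction on~$m$, the case $m=0$ being trivial. We may assume
that all intervals have at least two elements. The $\si_I$ commute, so
we may also assume that $I_1=[c,d]$ has the smallest right end. Put
$$
\varphi_k=e_k+e_{k+1},\qquad \psi_k=e_{k+1}+\dots+e_d.
$$
For $k<d$, we have $\si_{[k,d]}=\varphi_k\wedge\psi_k+\si_{[k+2,d]}$.
Therefore
$$
\si_{I_1}=\sum_{c\le k<d,\ k\equiv c\ (\mathrm{mod}\ 2)}
\varphi_k\wedge\psi_k.
$$
Fix one such~$k$. In the product
$\varphi_k\wedge\psi_k\wedge\si_{I_2}\wedge\dots\wedge\si_{I_m}$, we may
reduce the factors $\si_{I_2},\dots,\si_{I_m}$ modulo the ideal
generated by $\varphi_k$ and~$\psi_k$. Let $J=[c',d']$ be one of
$I_2,\dots,I_m$. By our choice of $I_1$, we have $d'\ge d\ge k+1$. There
are three cases.
\begin{itemize}
\item If $c'\le k$, then $J$ contains $k$ and $k+1$. The terms of
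$\si_J$ involving $e_k$ or $e_{k+1}$ add up to
$$
(e_{c'}+\dots+e_{k-1})\wedge\varphi_k
+\varphi_k\wedge(e_{k+1}+\dots+e_{d'}).
$$
Hence $\si_J\equiv\si_{J\setminus\{k,k+1\}}$.
\item If $c'=k+1$, put $R=e_{k+2}+\dots+e_d$ and
$R'=e_{d+1}+\dots+e_{d'}$. Then $e_{k+1}\equiv-R$, and so
\begin{align*}
\si_J&=e_{k+1}\wedge(R+R')+\si_{[k+2,d]}+\si_{[d+1,d']}+R\wedge R'\\
&\equiv\si_{[k+2,d]}+\si_{[d+1,d']}.
\end{align*}
\item If $c'\ge k+2$, then $\si_J$ involves neither $e_k$ nor $e_{k+1}$.
\end{itemize}
In all cases, $\si_J$ is congruent to a sum of forms $\si_{J'}$, where
$J'$ is an interval in the ordered set $[n]\setminus\{k,k+1\}$. Let
$\eta$ be the product of the $e_i$ with $i\ne k,k+1$, in increasing
order. By induction, $\si_{I_2}\wedge\dots\wedge\si_{I_m}$ is congruent
to a non-negative multiple of~$\eta$. Since
$$
\varphi_k\wedge\psi_k\wedge\eta=e_k\wedge e_{k+1}\wedge\eta
=e_1\wedge\dots\wedge e_n,
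$$
every $k$ makes a non-negative contribution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main3}]
The assertion on $\Pf(W)$ follows from~\eqref{eq:ext} and
Lemma~\ref{lem:mixed}. By Proposition~\ref{prop:rank1}, it remains to
prove that $\kappa_W(a,b)$ (for even~$n$) and $\ell_W(a)$, $\ell_W(b)$
(for odd~$n$) have non-negative coefficients.

Let $n$ be even. On the index set $\{0,1,\dots,n+1\}$, consider
$$
\hat W=\sum_Iw_IS_I+\sum_{p=1}^n\alpha_pS_{[0,p]}
+\sum_{p=1}^n\beta_pS_{[p,n+1]}.
$$
We have just seen that $\Pf(\hat W)$ has non-negative coefficients.
Moreover, $\hat W_{0,i}=a_i$, $\hat W_{i,n+1}=b_i$ and
$\hat W_{0,n+1}=0$. Every term of the Pfaffian thus contains one of the
$a_i$ and one of the~$b_i$. By~(B2), the part of $\Pf(\hat W)$ that has
degree~$1$ in the $\alpha_p$ and degree~$1$ in the $\beta_p$ is
$\kappa_W(a,b)$.

Let $n$ be odd. Add only the index $0$ and the terms
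$\alpha_pS_{[0,p]}$. By~(B1), the part of the Pfaffian that is linear in
the $\alpha_p$ is $\ell_W(a)$. In the same way, adding only the index
$n+1$ gives $\ell_W(b)$.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{The monomials of $P_n$}

Theorem~\ref{thm:main2} says that no monomial of any $M_\mu$ is lost by
cancellation. This allows us to list the monomials of~$P_n$. For
$\ga=(\ga_1,\dots,\ga_{n-1})$ and an interval $I=[i,j]\subseteq[n]$,
write $\ga(I)=\ga_i+\dots+\ga_{j-1}$.

\begin{corollary}\label{cor:support}
Let $n$ be even. The monomial $g_1^{\ga_1}\cdots g_{n-1}^{\ga_{n-1}}$
occurs in $P_n$ if and only if
\begin{equation}\label{eq:support}
\ga(I)\ge s\left(\binom{|I|}2-\Big\lfloor\frac{|I|}2\Big\rfloor\right)
\end{equation}
for all intervals $I\subseteq[n]$, with equality for $I=[n]$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main2}, the monomial occurs in $P_n$ if and only if
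it occurs in some~$M_\mu$. Let $e_\mu(I)$ be the number of pairs of
$\mu$ contained in~$I$. A monomial of $M_\mu$ arises by choosing one gap
from each linear factor. By Hall's theorem, a monomial of the right
total degree occurs in $M_\mu$ if and only if
\begin{equation}\label{eq:hall}
e_\mu(I)\ge d(I):=\left\lceil\binom{|I|}2-\frac{\ga(I)}s\right\rceil
\quad\text{for all intervals }I.
\end{equation}
Since $e_\mu(I)\le\lfloor|I|/2\rfloor$, the
condition~\eqref{eq:support} is necessary.

Conversely, suppose that $d(I)\le\lfloor|I|/2\rfloor$ for all $I$ and
that $d([n])=n/2$. For any function $f$ on intervals that vanishes for
$|I|\le1$, and for $i<j$, put
$$
\hat f([i,j])=f([i,j])-f([i+1,j])-f([i,j-1])+f([i+1,j-1]).
$$
Then $f(I)=\sum_{J\subseteq I,\,|J|\ge2}\hat f(J)$. For $|J|\ge3$, the
expression for $\hat d(J)$ equals~$1$ if the ceilings are omitted. With
the ceilings it is an integer larger than $-1$, so $\hat d(J)\ge0$.

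Identify the interval $[i,j]$ with its set of gaps
$\{g_i,\dots,g_{j-1}\}$. Extend $d$ to arbitrary sets $T$ of gaps by
$d(T)=\sum_{J\subseteq T}\hat d(J)$. Only single gaps $J$ can have
negative coefficients, so $d$ is supermodular, that is,
$$
d(T)+d(T')\le d(T\cup T')+d(T\cap T').
$$
Applying this to maximising subsets, we see that
$d^+(T)=\max_{T'\subseteq T}d(T')$ is supermodular as well. It is also
non-negative. Hence $\widehat{d^+}(J)\ge0$ for all intervals $J$ with
$|J|\ge2$. The maximal runs of a set of gaps correspond to disjoint
intervals of $[n]$. Therefore $d^+(I)\le\lfloor|I|/2\rfloor$, and in
particular $d^+([n])=n/2$.

Now take $2\widehat{d^+}(J)$ copies of each interval~$J$. These are $n$
subsets of $[n]$, and an interval $I$ contains at most $|I|$ of them. By
Hall's theorem they have distinct representatives. Pair up the
representatives belonging to the same~$J$. The resulting perfect
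matching $\mu$ satisfies $e_\mu(I)\ge d^+(I)\ge d(I)$, which
is~\eqref{eq:hall}.
\end{proof}

For $s=2$, counting the solutions of~\eqref{eq:support} shows that $P_4$
has $25$ terms and that $P_6$ has $7993$ terms.

\subsection{Ferrario's polynomials}

Any skew-symmetric matrix $Y$ can be written as $\sum_Iw_IS_I$. The
coefficients are
\begin{equation}\label{eq:w}
w_{[i,j]}=Y_{i,j}-Y_{i-1,j}-Y_{i,j+1}+Y_{i-1,j+1}\qquad(i<j),
\end{equation}
where entries with an index $0$ or $n+1$ are zero. This lets us remove
the restriction on $n$ from Theorem~\ref{thm:old2}.

\begin{corollary}\label{cor:Fer}
Let $n$ be even, and let $V$ be given by~\eqref{eq:V}. Then $\Pf(V)-1$
has non-negative coefficients as a polynomial in the $u_{kl}$. In
particular, so has $p_n(u)-1$.
\end{corollary}

\begin{proof}
Use~\eqref{eq:w} with $Y=V$. For $1<i<j<n$, put
$A=\prod_{k<i}(1+u_{kj})$ and $B=\prod_{l>j}(1+u_{il})$. Then
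$$
w_{[i,j]}=V_{i-1,j+1}\bigl(ABu_{ij}+(A-1)(B-1)\bigr).
$$
The remaining coefficients are $w_{[1,j]}=V_{1,j+1}u_{1j}$ for $j<n$,
$w_{[i,n]}=V_{i-1,n}u_{in}$ for $i>1$, and $w_{[1,n]}=1+u_{1n}$. All of
these are polynomials with non-negative coefficients. By
Theorem~\ref{thm:main3}, so is $\Pf(V)$. Its constant term is
$\Pf(S_{[n]})=1$.
\end{proof}

\subsection{The inverse problem}

We finally record how the polynomials enter the solution
of~\eqref{eq:cc}. As in~\cite{AM}, the masses are real numbers, and we
make no assertion about their signs. The dichotomy below is the one
which Albouy and Moeckel proved for $n\le6$ and expected in general. Its
two cases are the two cases of Proposition~\ref{prop:rank1}.

\begin{corollary}\label{cor:inverse}
Let $n\ge2$ and $x_1<\dots<x_n$.

If $n$ is even, then \eqref{eq:cc} is solvable if and only if
$\la=P_n/K_n$. Thus $\la$ is a quotient of two polynomials in the gaps
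with non-negative coefficients. For this $\la$ and each~$c$, there is
exactly one solution~$\mathbf m$.

If $n$ is odd and $\la\ne0$, then \eqref{eq:cc} is solvable if and only
if $c=\ell_Q(x)/\ell_Q(\one)$. For this $c$ and each~$\la$, there is
exactly one solution~$\mathbf m$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main1}, the numbers $\Pf(Q)$ and $\kappa_Q(\one,x)$,
respectively $\ell_Q(\one)$, are positive. By
Proposition~\ref{prop:rank1}, the determinant $\det(Q+\one\one^t)$
equals $\Pf(Q)^2$ or $\ell_Q(\one)^2$, and so it is not zero. Hence $Q$
is injective on the vectors with coordinate sum zero.

It follows that~\eqref{eq:cc} has at most one solution. It also follows
that a non-zero vector in the kernel of $Q+\la(x-c\one)\one^t$ has
non-zero coordinate sum, and can be rescaled to a solution. So
\eqref{eq:cc} is solvable exactly when this matrix is singular. By
Proposition~\ref{prop:rank1} again, its determinant equals
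$$
\Pf(Q)\bigl(\Pf(Q)-\la\,\kappa_Q(\one,x)\bigr)
\qquad\text{or}\qquad
\la\bigl(\ell_Q(x)-c\,\ell_Q(\one)\bigr)\,\ell_Q(\one),
$$
according to whether $n$ is even or odd.
\end{proof}

\section*{AI declaration}
This article was produced by the AI model Claude. No computer algebra
was used.

\begin{thebibliography}{99}

\bibitem{AM}
A.~Albouy and R.~Moeckel, The inverse problem for collinear central
configurations, {\it Celestial Mech.\ Dynam.\ Astronom.} {\bf 77} (2000),
77--91.

\bibitem{deBoor}
C.~de Boor, On calculating with B-splines, {\it J.~Approx.\ Theory}
{\bf 6} (1972), 50--62.

\bibitem{Buchanan}
H.~E. Buchanan, On certain determinants connected with a problem in
celestial mechanics, {\it Bull.\ Amer.\ Math.\ Soc.} {\bf 15} (1909).

\bibitem{CGT}
A.~Cappelli, L.~S. Georgiev and I.~T. Todorov, A unified conformal field
theory description of paired quantum Hall states, {\it Comm.\ Math.\
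Phys.} {\bf 205} (1999), 657--689.

\bibitem{Chern}
S.~Chern, T.~Eisenk\"olbl, I.~Fischer, M.~Gangl, M.~Gatzweiler,
\'A.~Guti\'errez, C.~Krattenthaler, N.~Kumari, M.~Reibnegger,
M.~Sch\"onfelder and A.~Yoshida, More minor summation formulae,
preprint (2026), arXiv:2603.21021.

\bibitem{Fer20}
D.~L. Ferrario, Pfaffians and the inverse problem for collinear central
configurations, {\it Celestial Mech.\ Dynam.\ Astronom.} {\bf 132}
(2020).

\bibitem{Fer26}
D.~L. Ferrario, On certain Pfaffians connected with the inverse problem
for collinear central configurations, preprint (2026), arXiv:2604.14827.

\bibitem{GV}
I.~Gessel and G.~Viennot, Binomial determinants, paths, and hook length
formulae, {\it Adv.\ Math.} {\bf 58} (1985), 300--321.

\bibitem{Johnson}
W.~Johnson, Pfaffian positivity for convex kernels and optimal matching
bounds, preprint (2026), arXiv:2610.24371.

\bibitem{Lind}
B.~Lindstr\"om, On the vector representations of induced matroids,
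{\it Bull.\ London Math.\ Soc.} {\bf 5} (1973), 85--90.

\bibitem{Moulton}
F.~R. Moulton, The straight line solutions of the problem of $n$ bodies,
{\it Ann.\ of Math.} {\bf 12} (1910), 1--17.

\bibitem{Okada}
S.~Okada, On the generating functions for certain classes of plane
partitions, {\it J.~Combin.\ Theory Ser.~A} {\bf 51} (1989), 1--23.

\bibitem{Post}
A.~Postnikov, Total positivity, Grassmannians, and networks, preprint
(2006), arXiv:math/0609764.

\bibitem{Stem}
J.~R. Stembridge, Nonintersecting paths, Pfaffians, and plane
partitions, {\it Adv.\ Math.} {\bf 83} (1990), 96--131.

\bibitem{Xie}
Z.~Xie, An analytical proof on certain determinants connected with the
collinear central configurations in the $n$-body problem,
{\it Celestial Mech.\ Dynam.\ Astronom.} {\bf 118} (2014), 89--97.

\end{thebibliography}

\end{document}
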